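\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,tikz,parskip,geometry,times}

\newcommand{\xhdr}[1]{\paragraph*{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\add}{\textsf{add}}
\newcommand{\atleast}{\textsf{floor}}
\newcommand{\offer}{\textsf{offer}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Tight Bounds on Commitment for Sophisticated Agents\\ with Present Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People who know that they overvalue immediate rewards can protect themselves by giving up some of their future options. We ask how much a limited commitment of this kind can achieve in the model of Kleinberg, Oren, and Raghavan, where a {\em sophisticated} agent with present bias $b>1$ collects rewards along a path in a directed acyclic graph. They showed that deleting an $\eps$ fraction of the edges of an $n$-node graph brings the agent within a factor of $n^{2/\eps}$ of the optimal reward.

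We improve this factor to $b^{1/\eps}$. The new bound does not depend on the size of the graph, and its exponent is optimal up to an additive constant. More precisely, call an edge {\em tempting} if it pays more immediately than the optimal edge out of the same node. If there are $m$ tempting edges, then we can find in quadratic time at most $k$ edges whose deletion brings the agent within a factor of $b^{m/(k+1)}$ of the optimum. For every $b$, this is exactly the worst case whenever $k+1$ divides $m$. For all $m$ and $k$ the worst case is at least $b^{\lfloor m/(k+1)\rfloor}$, and we show that it can be strictly larger.
\end{abstract}

\section{Introduction}

Many rewards grow if they are left alone. Savings earn interest, and a piece of work improves if it is held back for another draft. People often cash in too early all the same, because what is available today looms larger than what will be available later. This is a form of {\em present bias} \cite{akerlof,laibson}. Being aware of the bias does not cure it. As O'Donoghue and Rabin \cite{or} observed, a {\em sophisticated} person, who foresees that they would give in tomorrow, has all the less reason to wait today.

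What such a person can do is use a {\em commitment device} \cite{brocas} to close off some future options in advance. Closing off every option but the best one would solve the problem, but commitments are seldom that complete. In this paper we ask how much can be guaranteed by closing off only a few.

\xhdr{A Graph-Theoretic Model of Commitment}
We work in the model of Kleinberg, Oren, and Raghavan \cite{kor}, which adds sophistication to the planning framework of Kleinberg and Oren \cite{ko}. An agent travels from $s$ to $t$ in a directed acyclic graph with $n$ nodes. At each node it multiplies the weight of the next edge by a factor $b>1$, and it correctly predicts that it will do the same at every later node.

When the weights are costs, the picture in \cite{kor} is complete: the agent pays at most $b$ times the optimum, and this is tight. Partial commitment cannot improve that bound. If $s$ has a direct edge to $t$ of cost $1$, together with many two-edge detours of costs $0$ and then $c$, where $1<c<b$, the agent pays $c$ until every detour has been cut.

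When the weights are rewards, the {\em reward ratio}, the optimal reward divided by the agent's reward, can be exponential in $n$. Here commitment matters a great deal. The main guarantee for commitment devices in \cite[Section~4.2]{kor} states that for $n>b$ and $\ell>2$, one can delete a $2/\ell$ fraction of the edges so that the agent collects at least $n^{-\ell}$ times the optimal reward of the original graph. In other words, deleting an $\eps$ fraction of the edges gives a reward ratio of at most $n^{2/\eps}$.\footnote{The introduction of \cite{kor} prints the exponent as $\eps/2$. We use the form given by the theorem proved there.} No matching lower bound was given, and tighter bounds for commitment devices were posed as an open problem.

To our knowledge this guarantee has not been improved since. Edge deletion has been studied extensively for {\em naive} agents, who are unaware of their bias, mainly through the complexity of finding a subgraph in which the agent finishes a costly task \cite{tang,ak,fs}. Closest to our question are the papers of Belova et al.\ \cite{belova24,belova26}, which limit the number of edits and ask whether a naive agent can be steered through prescribed edges. Halpern and Saraf \cite{hs} bound the cost ratio in terms of a budget for a different intervention, the splitting of tasks. Later work on sophisticated agents has added further biases \cite{kor17}. These results do not bound the reward ratio after a limited number of deletions.

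\xhdr{Overview of Results: The Upper Bound}
We show that the size of the graph plays no role:
\begin{quote}
{\em For every graph, every $b>1$ and every $\eps\in(0,1]$, deleting at most an $\eps$ fraction of the edges brings the reward ratio below $b^{1/\eps}$.}
\end{quote}
For fixed $b$ and $\eps$, the agent thus collects a constant fraction of the optimal reward, and this fraction tends to $1$ as the bias vanishes. Whenever the earlier theorem applies, our ratio is smaller than the square root of the earlier one.

The full statement counts only {\em tempting} edges, those with a larger reward than the optimal edge out of the same node. Their number $m$ is at most $|E|-|V|+1$. We prove that $k$ deletions always suffice for a reward ratio of $b^{m/(k+1)}$ (Theorem~\ref{thm:main}). The proof is an efficient algorithm, and it also covers the case in which different edges have different prices for deletion. Unlike the set of edges deleted in \cite{kor}, ours is chosen with knowledge of $b$, which a sophisticated agent has.

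The proof in \cite{kor} deletes all edges off the optimal path whose rewards lie in a sparsely populated range. This creates a barrier that the agent's reward cannot fall through, but the range must span powers of $n$ to absorb the many small losses along a path. We keep the idea of defending a target reward, but we let the target move. We spread the budget evenly over the optimal reward and delete dangerous edges for as long as it lasts. When it runs out, we let the agent give in to the current edge and take back every deletion that this edge jumps over. The deletions taken back turn out to pay exactly for the loss.

\xhdr{Overview of Results: Lower Bounds}
For all $m$ and $k$, there are graphs on which $k$ deletions leave a ratio arbitrarily close to $b^{\lfloor m/(k+1)\rfloor}$ (Theorem~\ref{thm:lower}). Hence our bound is exact whenever $k+1$ divides $m$. It also follows that for every integer $q\ge1$, exactly $\lfloor m/q\rfloor$ deletions are needed to bring the worst-case ratio below $b^q$. In terms of the fraction of all edges, the exponent $1/\eps$ cannot be lowered by more than $1$, or by more than $3$ if parallel edges are forbidden.

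It is natural to guess that the rounded-down exponent is always the right one. We show that it is when $m<2(k+1)$, but that the guess is false in general, for every $b>1$ (Theorem~\ref{thm:rounding}). We do not determine the exact worst case between the larger multiples of $k+1$. There our upper and lower bounds differ by a factor of at most $\min(b,k+1)$.

\section{Behavior of Sophisticated Agents after Edge Deletion}

Let $G=(V,E)$ be a finite directed acyclic graph, possibly with parallel edges, in which every node lies on a path from $s$ to $t$. Each edge $e$ has a reward $r(e)\ge0$. We write $R_o(u)$ for the largest total reward of a path from $u$ to $t$, and we assume that $R^*=R_o(s)$ is positive.

For $D\subseteq E$, we write $R_D(u)$ for the reward that the agent collects from $u$ in $G-D$. It is defined backward from $R_D(t)=0$. An edge $e=(u,w)$ has
\[
\text{{\em true value} }\ r(e)+R_D(w)
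\qquad\text{and}\qquad
\text{{\em perceived value} }\ b\cdot r(e)+R_D(w).
\]
At $u$ the agent takes a remaining edge of largest perceived value, and $R_D(u)$ is the true value of that edge. Ties are broken by an arbitrary fixed order on the edges. Note that $R_D(u)$ depends only on those edges of $D$ that can be reached from $u$. The reward ratio after deleting $D$ is $R^*/R_D(s)$.

We require $D$ to leave a path from $s$ to $t$, and the agent ignores nodes that can no longer reach $t$. Our upper bounds never create such nodes, and our lower bounds hold even if they are created.

The main difficulty is that helping the agent at one node can hurt it at another.

\begin{example}\label{ex:hurt}
Let $b=2$. The graph has a path $s\to u\to t$ with rewards $0,20$, a path $s\to w\to t$ with rewards $8,3$, and a path $w\to w'\to t$ with rewards $0,5$. From $w$ the agent would collect $3$, so it perceives $(s,w)$ as worth $19$, goes to $u$, and collects $20$. Deleting $(w,t)$ raises the reward from $w$ to $5$. The agent now perceives $(s,w)$ as worth $21$, takes it, and collects only $13$.
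\end{example}

Which edges are dangerous therefore depends on which others have been deleted. One comparison, however, is always safe.

\begin{claim}\label{clm:small}
Suppose that the agent takes an edge $f$ when an edge $g$ is also available, and that $r(f)\le r(g)$. Then the true value of $f$ is at least the true value of $g$.
\end{claim}
\begin{proof}
The true value of an edge $e$ is its perceived value minus $(b-1)r(e)$. The perceived value of $f$ is at least that of $g$, and we subtract no more from it.
\end{proof}

For each node $u\ne t$, fix an edge $e_u$ that begins an optimal path from $u$. An edge $f$ out of $u$ is {\em tempting} if $r(f)>r(e_u)$. We write $T$ for the set of tempting edges and $m=|T|$. No edge $e_u$ is tempting, so $m\le|E|-|V|+1$, and deleting tempting edges never cuts a node off from $t$.

As a first use of Claim~\ref{clm:small}, we settle the case in which half of the tempting edges may be deleted.

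\begin{claim}\label{clm:half}
Deleting all $m$ tempting edges gives reward ratio $1$. There is a set of at most $m/2$ tempting edges whose deletion gives reward ratio at most $b$.
\end{claim}
\begin{proof}
Let $D_0$ consist of the tempting edges $f=(u,w)$ with $b\cdot r(f)+R_o(w)\ge R_o(u)$, and let $D_1=T\setminus D_0$. We use induction in reverse topological order.

First let $D_0\subseteq D\subseteq T$. We show that $R_D(u)=R_o(u)$. By induction $e_u$ has true value $R_o(u)$, and every remaining tempting edge out of $u$ has perceived value less than $R_o(u)$. So the agent takes an edge that is not tempting, and Claim~\ref{clm:small} applies with $g=e_u$.

Next we show that $R_{D_1}(u)\ge R_o(u)/b$. By induction $e_u$ has true value at least $R_o(u)/b$. If the agent takes an edge that is not tempting, we again apply Claim~\ref{clm:small}. Otherwise it takes an edge $f=(u,w)\in D_0$, whose true value is at least $r(f)+R_o(w)/b\ge R_o(u)/b$.

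One of $D_0$ and $D_1$ has at most $m/2$ edges.
\end{proof}

\section{Bounding the Reward Ratio}

We now turn to an arbitrary number of deletions.

\begin{theorem}\label{thm:main}
For every $b>1$, every graph with $m$ tempting edges, and every integer $k\ge0$, there is a set $D$ of at most $k$ tempting edges such that
\[
R_D(s)\ \ge\ b^{-m/(k+1)}\,R^*.
\]
The set can be found with $O(|E|^2)$ arithmetic operations.
\end{theorem}

It is no harder to prove a version in which each tempting edge $f$ has a {\em price} $p(f)\ge0$ for its deletion. For $X\subseteq T$ we write $p(X)$ for the total price of $X$.

\begin{theorem}\label{thm:priced}
Let $B>0$, and write $p(T)/B=q+\alpha$ with $q$ an integer and $0\le\alpha<1$. With $O(|E|^2)$ arithmetic operations we can find $D\subseteq T$ such that $p(D)<B$ and
\[
R_D(s)\ \ge\ \Bigl(1-\alpha+\frac{\alpha}{b}\Bigr)\,b^{-q}\,R^*\ \ge\ b^{-p(T)/B}\,R^*.
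\]
\end{theorem}

Theorem~\ref{thm:main} is the case of unit prices and $B=k+1$.

\subsection{Pacing the Budget} \label{sec:pacing}

We first describe the idea informally. Scale the rewards so that $R^*=1$, and think of $R_o(u)$ as the height of $u$. We work upward from $t$, and by the time we reach height $h$ we allow ourselves to have spent less than $Bh$. Suppose that at height $h$ we cannot afford to delete a dangerous edge that leads down to height $h'$. Then this edge and the deletions between the two heights have a total price of at least $B(h-h')$. If we let the agent take the edge, none of these deletions is needed, and we can cancel them. In exchange, the reward that we were counting on between the two heights is divided by $b$.

So we keep a counter for each height, recording how often its reward has been divided by $b$. The cancelled deletions show that the average counter is at most $p(T)/B$, and convexity then gives the theorem. The complication is that cancelling deletions changes the agent's behavior at the nodes that were jumped over, and a later edge may lead to one of them. We handle this by storing a solution for every node and returning to it when necessary.

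To make this precise, number the nodes $t=v_0,v_1,\dots,v_N=s$ so that the heights $h_i=R_o(v_i)$ are nondecreasing and every edge goes from a larger index to a smaller one. This is possible because $R_o$ never increases along an edge: sort by height, and break ties by a reverse topological order. Let $\lambda_l=h_l-h_{l-1}$, so that $\lambda_l\ge0$ and $\lambda_1+\dots+\lambda_N=1$.

For $X\subseteq T$, let $X_{\le j}$ be the set of edges of $X$ whose tail has index at most $j$, and let $X_{>j}=X\setminus X_{\le j}$. We call $D\subseteq T$ {\em paced} if
\[
p(D_{\le j})<Bh_j\qquad\text{for every $j$ with $h_j>0$.}
\]
Tempting edges have positive reward, so none of them leaves a node of height $0$. Thus a paced set satisfies $p(D_{\le j})\le Bh_j$ for all $j$. Subsets of paced sets are paced.

For a vector of {\em counters} $\nu=(\nu_1,\dots,\nu_i)$, which are nonnegative integers, and for $0\le x\le y\le i$, define
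\[
\Phi_{x,y}(\nu)=\sum_{l=x+1}^{y}\lambda_l\,b^{-\nu_l}
\qquad\text{and}\qquad
\Psi_{x,y}(\nu)=B\sum_{l=x+1}^{y}\lambda_l\,\nu_l .
\]
Here $\Phi$ is the reward that we are counting on, and $\Psi$ is the charge for the reward that we have given up. A {\em certificate} for $v_i$ is a paced set $D\subseteq T_{\le i}$ together with counters $\nu=(\nu_1,\dots,\nu_i)$ such that
\begin{itemize}
\item[(C1)] $p(D_{>x})+\Psi_{x,i}(\nu)\le p\bigl((T_{\le i})_{>x}\bigr)$ for every $0\le x<i$, and
\item[(C2)] $R_D(v_i)\ge\Phi_{0,i}(\nu)$.
\end{itemize}
Condition (C1) says that the tempting edges above any given node pay for both the deletions and the charges above that node. We need it for every $x$, and not only for $x=0$, in order to splice two solutions together.

\subsection{Constructing Certificates}

\begin{claim}\label{clm:cert}
Every node has a certificate.
\end{claim}
\begin{proof}
We use induction on the index of the node.

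\textbf{Base case:} The empty set and the empty vector form a certificate for $v_0=t$.

\textbf{Inductive hypothesis:} Each node $v_j$ with $j<i$ has a certificate $(D^j,\nu^j)$.

\textbf{Inductive step:} Let $f_0=e_{v_i}$, and let $f_1,\dots,f_d$ be the tempting edges out of $v_i$, listed so that
\[
r(f_0)<r(f_1)\le\dots\le r(f_d).
\]
The true and perceived values of these edges do not depend on which edges out of $v_i$ are deleted. We examine them in order. Let $X^a=T_{\le i-1}\cup\{f_1,\dots,f_a\}$ be the set of tempting edges seen by the end of stage $a$. For $a=0,1,\dots,d$ we construct a set $D$, counters $\nu=(\nu_1,\dots,\nu_i)$, and an edge $g$ with the following properties, where values are computed with $D$ deleted.
\begin{itemize}
\item[(I1)] $D\subseteq X^a$ is paced, and $g\in\{f_0,\dots,f_a\}\setminus D$.
\item[(I2)] $p(D_{>x})+\Psi_{x,i}(\nu)\le p(X^a_{>x})$ for every $0\le x<i$.
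\item[(I3)] The true value of $g$ is at least $\Phi_{0,i}(\nu)$.
\item[(I4)] Each edge in $\{f_1,\dots,f_a\}\setminus D$ has reward at most $r(g)$ or perceived value less than $\Phi_{0,i}(\nu)$.
\end{itemize}

For stage $0$, let $v_j$ be the head of $f_0$. Take $g=f_0$ and $D=D^j$, and let $\nu$ be $\nu^j$ followed by zeros. Properties (I1) and (I4) are immediate. Property (I2) follows from (C1) for $v_j$ when $x<j$, and its left side is $0$ when $x\ge j$. Since $f_0$ begins an optimal path, $r(f_0)=h_i-h_j=\Phi_{j,i}(\nu)$. Adding (C2) for $v_j$ gives (I3).

Now let $(D,\nu,g)$ be the outcome of stage $a-1$. Write $f=f_a$, and let $v_j$ be the head of $f$. There are three cases.

\textbf{Case 1:} The perceived value of $f$ is less than $\Phi_{0,i}(\nu)$. We change nothing. The right side of (I2) can only grow, and $f$ satisfies (I4).

\textbf{Case 2:} Case 1 does not apply, and $p(D)+p(f)<Bh_i$. We add $f$ to $D$. The set remains paced, because all of its tails have index at most $i$ and the heights are nondecreasing. Both sides of (I2) grow by $p(f)$. No edge out of $v_i$ changes its value, so (I3) and (I4) still hold.

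\textbf{Case 3:} Neither case applies, so that
\begin{equation}\label{eq:case3}
b\cdot r(f)+R_D(v_j)\ \ge\ \Phi_{0,j}(\nu)+\Phi_{j,i}(\nu)
\qquad\text{and}\qquad
p(D)+p(f)\ \ge\ Bh_i .
\end{equation}
We give in and make $f$ the new edge $g$. Whatever new set and counters we choose, (I4) will hold, because $f$ has the largest reward among $f_1,\dots,f_a$. The new set will be a paced subset of $T_{\le j}$, so (I1) will hold as well.

Let $\nu^+$ be obtained from $\nu$ by adding $1$ to $\nu_l$ for each $j<l\le i$. Then $\Phi_{j,i}(\nu^+)=\Phi_{j,i}(\nu)/b$. We first show that the deletions above $v_j$ pay for this increase, in the sense that
\begin{equation}\label{eq:refund}
p\bigl((D_{\le j})_{>x}\bigr)+\Psi_{x,i}(\nu^+)\ \le\ p(X^a_{>x})
\qquad\text{for every } 0\le x<i .
\end{equation}
Fix $x$ and let $y=\max(x,j)$. Since $D$ is paced, $p(D_{\le y})\le Bh_y$. The second inequality in \eqref{eq:case3} then gives $B(h_i-h_y)\le p(D_{>y})+p(f)$. Therefore
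\begin{align*}
p\bigl((D_{\le j})_{>x}\bigr)+\Psi_{x,i}(\nu^+)
&=p(D_{>x})-p(D_{>y})+\Psi_{x,i}(\nu)+B(h_i-h_y)\\
&\le p(D_{>x})+\Psi_{x,i}(\nu)+p(f)\\
&\le p(X^{a-1}_{>x})+p(f)\ =\ p(X^a_{>x}),
\end{align*}
where the last line uses (I2) from stage $a-1$. This proves \eqref{eq:refund}. What we do next depends on how well the agent currently does from $v_j$.

\textbf{Case 3a:} $R_D(v_j)\ge\Phi_{0,j}(\nu)$. The new set is $D_{\le j}$ and the new counters are $\nu^+$. Property (I2) is \eqref{eq:refund}. Passing from $D$ to $D_{\le j}$ does not change the reward from $v_j$. By the first inequality in \eqref{eq:case3}, the true value of $f$ is
\begin{align*}
r(f)+R_D(v_j)
&=\frac{b\cdot r(f)+R_D(v_j)}{b}+\Bigl(1-\frac1b\Bigr)R_D(v_j)\\
&\ge\frac{\Phi_{0,j}(\nu)+\Phi_{j,i}(\nu)}{b}+\Bigl(1-\frac1b\Bigr)\Phi_{0,j}(\nu)
\ =\ \Phi_{0,i}(\nu^+),
\end{align*}
which is (I3).

\textbf{Case 3b:} $R_D(v_j)<\Phi_{0,j}(\nu)$. Here we return to the stored certificate for $v_j$. The new set is $D^j$, and the new counters $\nu'$ agree with $\nu^j$ in positions $1,\dots,j$ and with $\nu^+$ in positions $j+1,\dots,i$. The first inequality in \eqref{eq:case3} now forces $b\cdot r(f)>\Phi_{j,i}(\nu)$. Together with (C2) for $v_j$, this shows that the new true value of $f$ is
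\[
r(f)+R_{D^j}(v_j)\ \ge\ \Phi_{j,i}(\nu^+)+\Phi_{0,j}(\nu^j)\ =\ \Phi_{0,i}(\nu'),
\]
which is (I3). For $x\ge j$, property (I2) reads $\Psi_{x,i}(\nu^+)\le p(X^a_{>x})$, which is \eqref{eq:refund}. For $x<j$, we add (C1) for $v_j$ to the case $x=j$ of \eqref{eq:refund}:
\[
p(D^j_{>x})+\Psi_{x,j}(\nu^j)+\Psi_{j,i}(\nu^+)
\ \le\ p\bigl((T_{\le j})_{>x}\bigr)+p(X^a_{>j})\ =\ p(X^a_{>x}).
\]
This completes stage $a$.

Finally, we show that the pair $(D,\nu)$ from stage $d$ is a certificate for $v_i$. Since $X^d=T_{\le i}$, property (I2) is (C1). Let $e$ be the edge that the agent takes at $v_i$ in $G-D$. Its perceived value is at least that of $g$, and hence at least $\Phi_{0,i}(\nu)$ by (I3). If $e$ is tempting, then (I4) gives $r(e)\le r(g)$. If it is not, then $r(e)\le r(f_0)\le r(g)$. In either case Claim~\ref{clm:small} and (I3) give (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priced}]
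Let $(D,\nu)$ be a certificate for $v_N=s$. Since $D$ is paced and $h_N=1$, we have $p(D)<B$. Condition (C1) with $x=0$ gives $\sum_l\lambda_l\nu_l\le p(T)/B=q+\alpha$.

Let $L$ be the decreasing affine function with $L(q)=b^{-q}$ and $L(q+1)=b^{-q-1}$. By convexity, $b^{-z}\ge L(z)$ for every integer $z$, while $L(q+\alpha)\ge b^{-q-\alpha}$. The $\lambda_l$ are nonnegative and sum to $1$, so (C2) gives
\[
R_D(s)\ \ge\ \sum_l\lambda_l\,b^{-\nu_l}
\ \ge\ L\Bigl(\sum_l\lambda_l\nu_l\Bigr)
\ \ge\ L(q+\alpha)=\Bigl(1-\alpha+\frac{\alpha}{b}\Bigr)b^{-q}.
\]
The construction in Claim~\ref{clm:cert} has $N+m\le|E|$ stages in all. Each stage needs one backward pass to compute $R_D$ and $O(|E|)$ further operations.
\end{proof}

\subsection{Deleting a Fraction of the Edges}

We can now state the guarantee in the terms used by \cite{kor}. The prices give a stronger form as well, in which no individual option is likely to be lost.

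\begin{corollary}\label{cor:eps}
Let $b>1$ and $0<\eps\le1$. In every graph:
\begin{enumerate}
\item[(i)] There is a set of at most $\eps m\le\eps|E|$ edges whose deletion gives reward ratio less than $b^{1/\eps}$.
\item[(ii)] There is a random set $D$ that contains each edge with probability at most $\eps$, and whose deletion always gives reward ratio at most $b^{1/\eps}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Theorem~\ref{thm:main} with $k=\lfloor\eps m\rfloor$, so that $m/(k+1)<1/\eps$.

For (ii) we may assume that $T$ is nonempty. Consider the finite zero-sum game in which one player picks a set $D\subseteq T$ with reward ratio at most $b^{1/\eps}$, the other picks an edge $f\in T$, and the first player pays $1$ if $f\in D$. A mixed strategy of the second player is a price vector with $p(T)=1$. Theorem~\ref{thm:priced} with $B=\eps$ supplies a reply whose expected payment is less than $\eps$. By the minimax theorem, the first player has a mixed strategy that pays at most $\eps$ against every edge.
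\end{proof}

\section{Lower Bounds}

The exponential reward ratio in \cite{kor} comes from a fan, in which the reward for stopping grows by a factor slightly below $b$ at each step. A single deletion repairs that example. We make it robust by offering each reward many times.

\subsection{Layered Fans}

Fix $1<c<b$ and integers $q,K\ge1$. A {\em $(q,K)$-fan} has a {\em spine}, which is a path of zero-reward edges from $s$ to a node $a_q$. The only edge out of $a_q$ goes to $t$ and has reward $c^q$. The spine nodes before $a_q$ are divided into consecutive {\em layers} $0,\dots,q-1$, and $a_j$ denotes the first node of layer $j$. Every non-spine edge out of layer $j$ is an {\em exit} with reward $c^j$. It leads to $t$, either directly or through zero-reward edges that do not return to the spine. We require that for each layer there are $K$ edge-disjoint paths to $t$ that begin with exits of that layer. Figure~\ref{fig:fan} shows an example.

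\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,shorten >=1pt,auto,thin,
  nd/.style={circle,draw,minimum size=0.8cm,inner sep=1pt}]
\node[nd] (a0) at (0,0) {$s$};
\node[nd] (b0) at (2,0) {};
\node[nd] (a1) at (4,0) {$a_1$};
\node[nd] (b1) at (6,0) {};
\node[nd] (a2) at (8,0) {$a_2$};
\node[nd] (t) at (4,-2.2) {$t$};
\path (a0) edge node {0} (b0) (b0) edge node {0} (a1)
      (a1) edge node {0} (b1) (b1) edge node {0} (a2)
      (a0) edge node[swap] {1} (t) (b0) edge node {1} (t)
      (a1) edge node {$c$} (t) (b1) edge node[swap] {$c$} (t)
      (a2) edge node {$c^2$} (t);
\end{tikzpicture}
\caption{A $(2,2)$-fan. After any one deletion, the agent still collects at most $1$.}
\label{fig:fan}
\end{figure}

\begin{claim}\label{clm:fan}
After fewer than $K$ deletions from a $(q,K)$-fan, the reward ratio is at least $c^q$.
\end{claim}
\begin{proof}
Let $|D|<K$. We show by downward induction that $R_D(a_j)\le c^j$ whenever $a_j$ can reach $t$ in $G-D$. The claim follows because $a_0=s$ and $R^*=c^q$.

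The case $j=q$ is clear. For $j<q$, it suffices to show that the agent starting from $a_j$ takes an exit of layer $j$. Suppose instead that it walks through the whole layer to $a_{j+1}$. At each node of the layer, the perceived value of the spine edge is then $R_D(a_{j+1})\le c^{j+1}$. But one of the $K$ edge-disjoint paths from this layer is intact, and its first edge has perceived value $bc^j>c^{j+1}$. The agent would not have passed it, a contradiction.
\end{proof}

\subsection{The Worst-Case Reward Ratio}

Fix $b>1$. For each instance with at most $m$ tempting edges, consider the smallest reward ratio that can be reached with at most $k$ deletions. Let $\Gamma(m,k)$ be the supremum of this quantity over all such instances and tie-breaking orders.

\begin{theorem}\label{thm:lower}
For all integers $m,k\ge0$,
\[
b^{\lfloor m/(k+1)\rfloor}\ \le\ \Gamma(m,k)\ \le\ b^{m/(k+1)}.
\]
The lower bound holds for graphs without parallel edges in which $|E|-|V|+1=m$. It is an equality if $k+1$ divides $m$ or if $m<2(k+1)$, and it is always within a factor of $\min(b,k+1)$ of $\Gamma(m,k)$.
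\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. Write $m/(k+1)=q+\alpha$ as before. The lower bound is trivial for $q=0$. For $q\ge1$, divide $m$ spine nodes into $q$ layers of at least $k+1$ nodes each, and give each node one exit directly to $t$. This is a $(q,k+1)$-fan with $m+2$ nodes and $2m+1$ edges, and its tempting edges are the $m$ exits. Now apply Claim~\ref{clm:fan} and let $c$ tend to $b$.

The two bounds agree when $\alpha=0$, and Claim~\ref{clm:half} gives equality when $q\le1$. Finally, Theorem~\ref{thm:priced} gives $\Gamma(m,k)\le b^q/(1-\alpha+\alpha/b)$. The denominator is at least $1/b$, and it is at least $1-\alpha\ge1/(k+1)$.
\end{proof}

In particular, for every integer $q\ge1$ we have $\Gamma(m,k)<b^q$ if and only if $k+1>m/q$, that is, if and only if $k\ge\lfloor m/q\rfloor$.

The fans just used spend about half of their edges on the spine. Denser fans show that Corollary~\ref{cor:eps} is also tight when we count all edges.

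\begin{claim}
Let $0<\eps<1$ and $1<c<b$. There is a graph in which deleting at most $\eps|E|$ edges always leaves a reward ratio of at least $c^{\lceil1/\eps\rceil-1}$. There is a graph without parallel edges in which it always leaves a ratio of at least $c^{\lceil1/\eps\rceil-3}$.
\end{claim}
\begin{proof}
For the first graph, let $q=\lceil1/\eps\rceil-1$, and let each layer be one node with $K$ parallel exits to $t$. Then $|E|=qK+q+1$. Since $\eps q<1$, we have $\eps|E|<K$ for large $K$, and Claim~\ref{clm:fan} applies.

For the second, let $q=\lceil1/\eps\rceil-3$, which we may assume is positive. Give each layer $M$ nodes, each with exits to the same new nodes $z_1,\dots,z_M$. For all $1\le i,l\le M$, add a zero-reward path $z_i\to y_{i,l}\to t$ through a new node $y_{i,l}$. In each layer, the paths that go from its $l$-th node through $z_i$ and $y_{i,l}$ are edge-disjoint. So this is a $(q,M^2)$-fan with $|E|=(q+2)M^2+qM+1$. Since $\eps(q+2)<1$, we have $\eps|E|<M^2$ for large $M$.
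\end{proof}

Theorem~\ref{thm:lower} suggests that the fractional part of the exponent might be an artifact of our proof. However, the rounded-down bound already fails for exponent $2$. The reason is the effect in Example~\ref{ex:hurt}: a deletion in one place can make an edge elsewhere attractive. We prove the following in Appendix~\ref{app:rounding}.

\begin{theorem}\label{thm:rounding}
For every $b>1$ we have $\Gamma(140,46)>b^2$, although $\lfloor140/47\rfloor=2$.
\end{theorem}

\section{Conclusion}

We have shown that the value of limited commitment to a reward-seeking sophisticated agent is governed by the bias and by the fraction of tempting options that can be removed. The size of the planning problem is irrelevant. With $k$ deletions among $m$ tempting edges, the reward ratio is at most $b^{m/(k+1)}$, and layered fans match this bound whenever the exponent is an integer.

Several questions remain. First, what is the exact value of $\Gamma(m,k)$ between multiples of $k+1$? The instance behind Theorem~\ref{thm:rounding} uses many edges that are not tempting, so it is still possible that the exponent can be rounded down when $m$ is replaced by $|E|-|V|+1$. Second, our deletions are tailored to $b$. Is there one small set of deletions that gives a ratio independent of $n$ for every bias in a given range? Finally, our guarantee concerns the worst case, and it would be interesting to know how well the best $k$ deletions for a given graph can be approximated.

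\appendix
\section{The Exponent Cannot Be Rounded Down}\label{app:rounding}

Here we prove Theorem~\ref{thm:rounding}. Throughout, the agent breaks ties in favor of the edge with the larger reward.

We build graphs backward from $t$ by a list of instructions. Each instruction creates a new start node and joins it to the previous start node (initially $t$) by a {\em spine} edge. We call the agent's reward from the start node the {\em current value}. There are three instructions.
\begin{itemize}
\item $\add(\rho)$: The spine edge has reward $\rho$ and is the only outgoing edge. The current value grows by $\rho$.
\item $\atleast(\beta)$: The spine edge has reward $0$. There is also a path to $t$ through a new node, with rewards $0$ and then $\beta$. The current value is raised to $\beta$ if it was smaller.
\item $\offer(r,w)\times\kappa$: The spine edge has reward $0$. There are also $\kappa$ parallel edges of reward $r>0$ to an earlier spine node $w$. The offer is {\em attractive} if $b\cdot r+R_D(w)$ is at least the current value. It is {\em accepted} if it is attractive and some copy is not deleted, and the current value then becomes $r+R_D(w)$.
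\end{itemize}
In our graphs, every floor and every offer is strictly worse than the spine for an optimal agent. Hence the tempting edges are exactly the copies of the offers. We replace every other edge by $47$ parallel copies, a standard way of protecting edges against deletion (see, e.g., \cite{belova24}). With $46$ deletions available, we then need only consider sets $D\subseteq T$.

We construct three graphs, each extending the last. In each step $\rho$ is a sufficiently large number, chosen after the other parameters of that step, and $R$ is the optimal reward of the new graph.

\subsection{The First Graph}

Let $\theta=(1-1/b)/2$, so that $1/b=1-2\theta$, and let $R=\rho+4$. The graph $G_1$ is given by the following list. The last two columns show the current value after each line when all offers with three copies survive. They differ in whether the single edge $e$ created in line 2 is deleted.

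\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rllll}
\hline
 & instructions & node & $e$ deleted & $e$ present\\
\hline
1 & $\add(1)$; $\offer(1/b,t)\times3$ & & $1/b$ & $1/b$\\
2 & $\offer(1/b^2,t)\times1$ & $y$ & $1/b$ & $1/b^2$\\
3 & $\add(1)$; $\atleast(2-\theta)$ & & $2-\theta$ & $2-\theta$\\
4 & $\offer((1+\theta)/b,y)\times3$ & $z$ & $(2+\theta)/b$ & $2-\theta$\\
5 & $\atleast(2-\theta)$; $\add(2)$ & & $4-\theta$ & $4-\theta$\\
6 & $\offer(2/b,z)\times3$ & & $4-\theta$ & $4-5\theta$\\
7 & $\offer(3/b,y)\times3$ & $u$ & $4-\theta$ & $(4-2\theta)/b$\\
8 & $\add(\rho)$; $\offer(\rho/b,u)\times3$ & & $\rho/b+4-\theta$ & $(\rho+4-2\theta)/b$\\
9 & $\offer((R-1)/b,y)\times3$ & & $R/b$ & $(R-2\theta)/b$\\
10 & $\offer(R/b^2,t)\times1$ & & & \\
11 & $\offer((R/b-4+\theta)/b,u)\times1$ & & & \\
\hline
\end{tabular}
\end{center}

To check the table, note that the offer in line 4 has perceived value $1+\theta+R_D(y)$. This reaches $2-\theta$ only if $e$ is deleted, and in that case $R_D(z)<2-\theta$. The offer in line 6 has perceived value $2+R_D(z)$, so it is accepted only if $e$ is present. The offer in line 7 has perceived value $4-2\theta$ if $e$ is deleted, and $3+1/b^2=4-4\theta+4\theta^2$ otherwise. So it too is accepted only if $e$ is present. The offers in lines 8 and 9 are accepted in both cases. The point of lines 3--7 is that deleting $e$ multiplies the reward from $u$ by more than $b$.

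\begin{claim}\label{clm:g1}
The graph $G_1$ has $21$ tempting edges. Collecting $R$ requires at least $18$ deletions, and collecting at least $R/b$ requires at least $3$. With no deletions, the agent collects less than $R/b^2$.
\end{claim}
\begin{proof}
There are six offers with three copies and three offers with one. If the agent collects $R$, then it follows the spine, so $R_D=R_o$ at every spine node and no offer is accepted. Since $R_o(y)=1$, $R_o(z)=2$ and $R_o(u)=4$, all six triple offers are then attractive. Their $18$ copies must all be deleted.

With fewer than three deletions, the table applies. The offers in lines 10 and 11 have perceived values at most $R/b$, and so true values below $R/b$. If $e$ is present, the value after line 9 is also below $R/b$, and hence so is the final value. If $e$ is deleted, both offers have perceived value exactly $R/b$, and at least one of them survives. So at least one is accepted, and again the final value is below $R/b$.

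With no deletions, the offer in line 10 is accepted. The offer in line 11 has perceived value at least $R/b-4\ge R/b^2$, so it is accepted as well. Its true value is $(R/b-4+\theta)/b+(4-2\theta)/b=R/b^2-\theta/b$.
\end{proof}

\subsection{The Second Graph}

Scale $G_1$ to have optimal reward $1$. Call its start node $v$, and write $x=R_D(v)$. Since there are finitely many sets $D$, we can choose $\eta\in(0,1)$ so that $x<1$ implies $x\le1-\eta$. Let $R=\rho+1$. To obtain $G_2$, append $\add(\rho)$ and then, in order,
\[
\begin{array}{ll}
O_1=\offer(\rho/b,\,v)\times5, & O_2=\offer((R-\eta)/b,\,t)\times18,\\[2pt]
O_3=\offer(R/b^{3/2},\,t)\times1,\qquad & O_4=\offer(\rho/b^2,\,v)\times1 .
\end{array}
\]

\begin{claim}\label{clm:g2}
The graph $G_2$ has $46$ tempting edges. Collecting at least $R/b$ requires at least $23$ deletions. With no deletions, the agent collects less than $R/b^2$.
\end{claim}
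\begin{proof}
We have added $25$ tempting edges. Suppose that the agent collects at least $R/b$. The true values of $O_2$, $O_3$ and $O_4$ are below $R/b$, so either no new offer is accepted or the last one accepted is $O_1$.

If none is accepted, the current value stays at $\rho+x$. Then $O_1$ is attractive, which accounts for $5$ deletions. If $x=1$, there are $18$ more in $G_1$ by Claim~\ref{clm:g1}. If $x<1$, then $O_2$ is attractive, which also accounts for $18$ more.

If the last one accepted is $O_1$, then $\rho/b+x\ge R/b$. So $x\ge1/b$, and there are at least $3$ deletions in $G_1$. At the current value $\rho/b+x$, all of $O_2$, $O_3$ and $O_4$ are attractive, which accounts for $20$ more.

With no deletions, the four offers are accepted in turn. The final value is $\rho/b^2+x$, and $x<1/b^2$ by Claim~\ref{clm:g1}.
\end{proof}

\subsection{The Third Graph}

Scale $G_2$ to have optimal reward $1$. Call its start node $v$, and write $x=R_D(v)$ and $x_0=R_\emptyset(v)$, so that $x_0<1/b^2$. Choose $0<\eta\le1/b-1/b^2$ so that $x<1/b$ implies $x\le1/b-\eta$. Let $R=\rho+1$, and define $r_3$ by $b\cdot r_3=\rho/b+1/b^2-x_0$. To obtain $G_3$, append $\add(\rho)$ and then, in order,
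\[
\begin{array}{ll}
O_1=\offer(\rho/b,\,v)\times24,\qquad & O_2=\offer(\rho/b+1/b^2,\,t)\times23,\\[2pt]
O_3=\offer(r_3,\,v)\times1, & O_4=\offer((R/b-\eta)/b,\,t)\times46 .
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
The graph $G_3$ has $46+94=140$ tempting edges. We show that collecting at least $R/b^2$ requires at least $47$ deletions. There are finitely many deletion sets, so the best reward ratio with $46$ deletions is then strictly greater than $b^2$.

Suppose that the agent collects at least $R/b^2$, and consider the last new offer that is accepted. It is not $O_4$, whose true value is below $R/b^2$. This leaves four cases.

\textbf{Case 1:} No new offer is accepted. The current value stays at $\rho+x$, so $O_1$ is attractive and accounts for $24$ deletions. If $x\ge1/b$, there are $23$ more in $G_2$ by Claim~\ref{clm:g2}. If $x<1/b$, then $O_2$ is attractive and accounts for $23$ more.

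\textbf{Case 2:} The last is $O_1$. At the current value $\rho/b+x$, the offer $O_2$ is attractive, and so is $O_3$ because $b\cdot r_3>\rho/b$. They account for $24$ deletions. If $x\ge1/b$, there are $23$ more in $G_2$. If $x<1/b$, then $\rho/b+x\le R/b-\eta$, so $O_4$ is attractive and accounts for $46$ more.

\textbf{Case 3:} The last is $O_2$. The current value is $\rho/b+1/b^2\le R/b-\eta$, so $O_4$ accounts for $46$ deletions. Either there is a further deletion in $G_2$, or $x=x_0$. In the latter case $O_3$ is attractive and must have been deleted.

\textbf{Case 4:} The last is $O_3$. The current value is $r_3+x\le R/b^2+1\le R/b-\eta$, so $O_4$ again accounts for $46$ deletions. Moreover,
\[
r_3+x_0=\frac{\rho}{b^2}+x_0+\frac{1/b^2-x_0}{b}<\frac{R}{b^2}.
\]
Hence $x\ne x_0$, and there is a further deletion in $G_2$.

In every case there are at least $47$ deletions.
\end{proof}

\end{document}
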